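\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcounter{pt}[section]
\renewcommand{\thept}{\thesection.\arabic{pt}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{pt}{\bf\thept. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathcal A}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\fra{\mathfrak a}
\def\frn{\mathfrak n}
\def\ns{\mathfrak{ns}}
\def\cont{\mathfrak{cont}}
\def\SDiff{\mathrm{SDiff}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\0{{\overline 0}}
\def\1{{\overline 1}}
\def\phi{\varphi}
\def\kappa{\varkappa}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\la{\langle}
\def\ra{\rangle}
\def\sm{\smallskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\begin{center}
\bf\Large
On representations of the semigroup of superannuli
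and holomorphic contact vector fields
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Let $\Gamma_\bullet(\A)$ be the semigroup of contact superannuli over a
Grassmann algebra $\A$. Neretin showed that the Fock representations of the
Neveu--Schwarz superalgebra with real parameters integrate to projective
representations of $\Gamma_\bullet(\A)$. We give a short proof of this theorem.
It also applies to every unitary highest weight module, as Neretin conjectured.
The main point is that the operator of a superannulus is determined up to a
factor by its commutation relations with the holomorphic contact vector fields,
and that such relations survive gluing.}

\bigskip

{\sf
\noindent 1. Introduction\hfill\pageref{s:intro}

\noindent 2. Preliminaries. Contactomorphisms and superannuli\hfill\pageref{s:annuli}

\noindent 3. Operators in the space of smooth vectors\hfill\pageref{s:operators}

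\noindent 4. Ward identities. Proof of Theorem \ref{th:main}.a\hfill\pageref{s:ward}

\noindent 5. Reducible modules. Proof of Theorem \ref{th:main}.b\hfill\pageref{s:reducible}

\noindent 6. Final remarks\hfill\pageref{s:final}
}

\section{Introduction}\label{s:intro}

\punct{The Neveu--Schwarz superalgebra.}\label{ss:ns}
The Lie superalgebra $\ns$ has a basis consisting of even elements $L_n$, where
$n\in\Z$, odd elements $M_r$, where $r\in\frac12+\Z$, and an even central element.
In our modules the central element acts as a number $c$, so that
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\,\delta_{m+n,0},\\
[L_n,M_r]&=(\tfrac n2-r)M_{n+r},\\
[M_r,M_s]&=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\,\delta_{r+s,0}.
\end{align*}
Here and below $[\cdot,\cdot]$ is the supercommutator. In particular,
\begin{equation}
L_n=\tfrac12[M_{n-1/2},M_{1/2}]\qquad\text{for all $n$.}
\label{eq:LMM}
\end{equation}

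By a {\it unitary module} we mean a $\Z_2$-graded module $V=V_\0\oplus V_\1$ with a
positive definite inner product such that

\sm
--- $V_\0\perp V_\1$, $L_n^*=L_{-n}$, $M_r^*=M_{-r}$;

\sm
--- $V$ is a direct sum of finite-dimensional eigenspaces of $L_0$, and the eigenvalues
lie in a progression $h,\ h+\frac12,\ h+1,\dots$

\sm
Such a module is an orthogonal sum of irreducible highest weight modules. The irreducible
module $L(h,c)$ is generated by a {\it highest vector}, which spans $\ker(L_0-h)$ and is
annihilated by $L_n$, $M_r$ with $n,r>0$. It is determined by $(h,c)$ up to a reversal of
the parity. For $h>0$, $c>3/2$ the module $L(h,c)$ is unitary and coincides with the Verma
module, see Friedan, Qiu, Shenker \cite{FQS}, Kac, Wakimoto \cite{KW}.

\punct{Fock modules.}\label{ss:fock}
Consider polynomials in even variables $z_1,z_2,\dots$ and odd variables
$\xi_{1/2},\xi_{3/2},\dots$, with the Fock inner product. For $n,r>0$ put
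$$
B_{-n}=\sqrt n\,z_n,\quad B_n=\sqrt n\,\frac\partial{\partial z_n},\quad
\Psi_{-r}=\xi_r,\quad \Psi_r=\frac\partial{\partial\xi_r}.
$$
The standard oscillator formula (see, e.g., \cite{IK})
$$
M_r=\sum_{n\ne0}B_n\Psi_{r-n}+(\mu+2i\nu r)\Psi_r,
$$
together with \eqref{eq:LMM}, defines an $\ns$-module $F_{\mu,\nu}$ with
$$
c=\tfrac32+12\nu^2,\qquad
L_0=\tfrac12(\mu^2+\nu^2)+\sum_{n>0} nz_n\frac\partial{\partial z_n}
+\sum_{r>0} r\xi_r\frac\partial{\partial\xi_r}.
$$
For real $\mu$, $\nu$ it is unitary, but it is not always irreducible. The vector $1$
generates $L(h,c)$ with $h=\frac12(\mu^2+\nu^2)$. In this way one gets all pairs satisfying
\begin{equation}
c\ge\tfrac32,\qquad h\ge\tfrac1{24}(c-\tfrac32).
\label{eq:range}
\end{equation}

\punct{Purposes of the paper.}
The semigroup of annuli is due to Neretin \cite{Ner-holom} and Segal \cite{Seg}. On its
representations, see \cite{Ner-holom}, \cite{Ner-book}, and Henriques, Tener \cite{HT2}.
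The sewing of super-Riemann surfaces was related to $\ns$ by Barron \cite{Bar}. Unitary
$\ns$-modules were integrated to a supergroup by Neeb, Salmasian \cite{NeeS}.

Recently Neretin \cite{Ner} introduced the semigroup $\Gamma_\bullet(\A)$ of contact
superannuli. His main result (\cite{Ner}, Theorem 8.3) is that the modules $F_{\mu,\nu}$ with
real $\mu$, $\nu$, and hence the modules $L(h,c)$ in the range \eqref{eq:range}, integrate to
projective representations of $\Gamma_\bullet(\A)$. The proof embeds $\Gamma_\bullet(\A)$ into
a semigroup of affine Lagrangian relations, estimates their Potapov transforms, and develops a
calculus of Gauss--Berezin operators. It also relies on the earlier theory of the bosonic and
fermionic representations of the semigroup of annuli.

We give a direct proof, which uses none of these tools. We show that {\it every unitary module
$L(h,c)$, and also every unitary module with $c>0$, integrates to a projective representation of
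$\Gamma_\bullet(\A)$}, see Theorem \ref{th:main}. This contains Neretin's theorem, including the
reducible Fock modules. It also proves Conjecture 8.2 of \cite{Ner} for all unitary highest
weight modules, in particular for the discrete series.

The argument is as follows. A superannulus has the form $g_-\cC_tg_+$, where $\cC_t$ is a
standard annulus and $g_\pm$ are contactomorphisms. So its operator has to be
$U(g_-)e^{-tL_0}U(g_+)$, and the problem is to multiply such operators. This operator intertwines,
up to a constant, the two boundary values of each holomorphic contact vector field. A field on a
glued superannulus can be restricted to the two pieces. Therefore the product of two operators
has the same property with respect to the glued superannulus. It remains to see that the property
determines an operator up to a factor. It is enough to check this for $\cC_t$, and there it is
Schur's lemma.

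\sm
Several ideas are borrowed. To characterize an operator by commutation relations and to deduce a
gluing law from uniqueness is a familiar method for creation and annihilation operators, see
\cite{Seg}, \cite{Ner-book}, Tener \cite{Ten}, and \cite{Ner} itself. The relations with vector
fields are the Ward identities of the operator formalism of string theory, see \cite{AGMV},
\cite{AGNSV}. The estimate for $M_r$ in Lemma \ref{l:energy} can be found in Carpi, Kawahigashi,
Longo \cite{CKL}, Sect.~6.3. Lemma \ref{l:flow} is a known step in the integration of the Virasoro
algebra, see Goodman, Wallach \cite{GW}, Toledano Laredo \cite{TL}. The comparison of cocycles by
means of tensor products in Section \ref{s:reducible} is modelled on \cite{Ner}, Lemma 5.1, which
concerns diffeomorphisms of the circle. We prove all these steps, and take only definitions from
\cite{Ner}.

\punct{Structure of the paper.}
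Section \ref{s:annuli} contains the definition of $\Gamma_\bullet(\A)$. Its addendum only checks
that the gluing is well defined. In Section \ref{s:operators} we construct the operators of
generators and state the theorem. Section \ref{s:ward} contains the proof for irreducible modules.
In Section \ref{s:reducible} we pass to direct sums.

\section{Preliminaries. Contactomorphisms and superannuli}\label{s:annuli}

\punct{Constants.}
Let $\A=\A_\0\oplus\A_\1$ be the complex Grassmann algebra with generators
$\fra_1,\fra_2,\dots$. Its elements, {\it constants}, are finite linear combinations of monomials
$\fra^I$. Likewise, all $\A$-valued functions, vector fields and operators are finite sums
$x=\sum\fra^Ix_I$. The {\it body} of $x$ is $x_\downarrow:=x_\varnothing$. A constant or an operator
with zero body is nilpotent, since it involves finitely many $\fra_j$. So a constant with nonzero
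body is invertible. We use the sign rule everywhere\footnote{In some parts of \cite{Ner} odd
constants commute with odd operators. For even expressions the two conventions are identified by
$\lambda Y\mapsto i\lambda Y$, where $\lambda$ and $Y$ are odd.}.

\punct{Contact maps and contact fields.}
Consider an even complex coordinate $w$ and an odd coordinate $\theta$, with the identification
\begin{equation}
(w,\theta)\sim(w+2\pi,-\theta).
\label{eq:deck}
\end{equation}
Let $K\subset\C/2\pi\Z$ be either a smooth simple closed curve going around the cylinder, or a closed
annulus between two disjoint curves of this kind. All functions on $K$ are assumed to be smooth up to
the boundary and holomorphic in the interior. Denote by $\cO(K)$ the algebra of $\A$-valued functions
$f_0(w)+\theta f_1(w)$, where $f_0$ is $2\pi$-periodic and $f_1$ is antiperiodic. Put
$D=\partial_\theta+\theta\partial_w$.

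A {\it contact map} $p:K\to K'$ is a substitution
$$
w\mapsto Q(w)+q(w)\theta,\qquad\theta\mapsto R(w)\theta+r(w),
$$
taken modulo \eqref{eq:deck}, with the following properties:

\sm
--- $Q(w)-w$ and $R$ are periodic and $\A_\0$-valued; $q$ and $r$ are antiperiodic and
$\A_\1$-valued;

\sm
--- $Q_\downarrow$ is an embedding $K\to K'$ with nonvanishing derivative;

\sm
--- $R^2=Q'+rr'$ and $q+rR=0$.

\sm
The Taylor expansion at $Q_\downarrow$ is finite and defines the pull-back
$p^*:\cO(K')\to\cO(K)$. The last two equations are those of \cite{Ner}, Sect.~3. They are equivalent to
$D(p^*w)=p^*\theta\cdot D(p^*\theta)$, that is, to the condition that $p$ preserves $D$ up to a factor.

A vector field $X$ is {\it contact} if $[X,D]\in\cO(K)D$. For a homogeneous field $X=F\partial_w+GD$
this means $G=\pm\frac12DF$, with the sign determined by the parity. So the contact fields are the sums
$L(a)+M(b)$, where
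$$
L(a)=a\,\partial_w+\tfrac12a'\,\theta\partial_\theta,\qquad
M(b)=b\,(\theta\partial_w-\partial_\theta),
$$
the function $a$ is periodic and $b$ is antiperiodic. Denote by $\cont(K)$ the Lie superalgebra of such
fields with $\A$-valued $a$, $b$. The fields
$$
\ell_n=L(ie^{inw}),\qquad m_r=M(e^{-\pi i/4}e^{irw})
$$
satisfy the relations of Subsect.~\ref{ss:ns} with $c=0$.

A contact map is invertible as a map onto its image. Hence we have the pull-back
$p^*:\cont(K')\to\cont(K)$, defined by $(p^*X)(p^*f)=p^*(Xf)$. Clearly,
$(p_1\circ p_2)^*=p_2^*\,p_1^*$.

\punct{The supercircle.}
For $t\ge0$ denote by $C_t$ the set $0\le\Imm w\le t$. The {\it supercircle} is $S:=C_0$, and on it we
write $\phi$ for $w$. We have $\cont(S)=\A\otimes\cont$, where $\cont$ is the Fr\'echet space of series
$\sum x_n\ell_n+\sum y_rm_r$ with rapidly decreasing complex coefficients.

We identify a contact map $\gamma:S\to S$ with the operator $g=\gamma^*$ and call it a
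{\it contactomorphism}. These operators form the group $\mathrm{SCont}(S^{1|1}_\bullet;\A)$ of
\cite{Ner}. Let $\SDiff^\sim(S^1)$ be the group of diffeomorphisms $Q$ of $\R$ commuting with the shift
by $2\pi$. Each such $Q$ gives a contactomorphism
$$
g_Qf(\phi,\theta)=f\bigl(Q(\phi),\sqrt{Q'(\phi)}\,\theta\bigr).
$$
The operators $g_Q$ form the two-sheeted covering $\SDiff^{(2)}(S^1)$ of the group of orientation
preserving diffeomorphisms of the circle.

\begin{lemma}\label{l:group}
Any contactomorphism has the form $g=e^Zg_Q$, where $Z\in\cont(S)$ is even and $Z_\downarrow=0$.
\end{lemma}

{\sc Proof.} The body of the substitution is $(Q,\pm\sqrt{Q'}\,\theta)$ with $Q\in\SDiff^\sim(S^1)$. By
\eqref{eq:deck} we can take the plus sign. Then $u=g\,g_Q^{-1}$ is a differential operator with body $1$.
So it is a unipotent automorphism of $\cO(S)$, and $Z=\ln u$ is an even vector field with zero body. Since
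$\Ad u$ preserves $\cO(S)D$, so does $\ad Z=\ln\Ad u$.\hfill$\square$

\punct{The semigroup $\boldsymbol{\Gamma_\bullet(\A)}$.}
A {\it superannulus} is a triple $\cP=(C_t,p_+,p_-)$, where $p_+$ is a contact map of $S$ onto the
{\it entry} $\Imm w=t$ and $p_-$ is a contact map of $S$ onto the {\it exit} $\Imm w=0$. Two triples are
identified if an invertible contact map of the annuli takes one pair of parametrizations to the other.

The product is the gluing. Namely, $\cP''=(C_{t''},p''_+,p''_-)$ is the product $\cP\cP'$ of
$\cP=(C_t,p_+,p_-)$ and $\cP'=(C_{t'},p'_+,p'_-)$ if there are contact maps $\alpha:C_t\to C_{t''}$ and
$\beta:C_{t'}\to C_{t''}$ such that
\begin{equation}
p''_-=\alpha\circ p_-,\qquad\alpha\circ p_+=\beta\circ p'_-,\qquad\beta\circ p'_+=p''_+.
\label{eq:glue}
\end{equation}
We get the semigroup $\Gamma_\bullet(\A)$.

\sm
{\sc Remark.} In \cite{Ner}, Sect.~8, superannuli are described by their two-sheeted coverings, in the
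coordinate $z=e^{iw}$. To pass to our description, map the annulus conformally onto a round one, divide
by the covering involution, and rescale $w$ and $\theta$.\hfill$\boxtimes$

\sm
We allow $t=0$, and regard a contactomorphism $g=\gamma^*$ as the element $(C_0,\mathrm{id},\gamma)$. The
{\it standard superannulus} is $\cC_t=(C_t,c_+,c_-)$, where $c_+(\phi,\theta)=(\phi+it,\theta)$ and
$c_-(\phi,\theta)=(\phi,\theta)$. For any $\cP$ we can write $p_\pm=c_\pm\circ\gamma_\pm$, and then
\begin{equation}
\cP=g_-\,\cC_t\,g_+,\qquad\text{where $g_-=\gamma_-^*$, $g_+=(\gamma_+^*)^{-1}$.}
\label{eq:decomp}
\end{equation}

\punct{Boundary values of vector fields.}
To a superannulus we assign the relation
$$
\Delta(\cP):=\bigl\{(p_-^*X,\;p_+^*X):\ X\in\cont(C_t)\bigr\}\subset\cont(S)\oplus\cont(S).
$$
Identified triples give the same relation. For a contactomorphism $g$, the relation $\Delta(g)$ consists of
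the pairs $(gYg^{-1},Y)$, where $Y\in\cont(S)$.

\begin{lemma}\label{l:restrict}
If $(Y_-,Y_+)\in\Delta(\cP\cP')$, then there is $Y$ such that $(Y_-,Y)\in\Delta(\cP)$ and
$(Y,Y_+)\in\Delta(\cP')$.
\end{lemma}

{\sc Proof.} Let $Y_\pm=(p''_\pm)^*X$. By \eqref{eq:glue}, the fields $\alpha^*X$ and $\beta^*X$ give the
required pairs.\hfill$\square$

\bigskip
\begin{center}
\bf Addendum to Section \ref{s:annuli}. Existence of the gluing
\end{center}

\punct{The product is well defined.}
This is a part of the definition in \cite{Ner}. For completeness we deduce it from two classical facts:

\sm
--- two annuli glued by a smooth diffeomorphism of boundary circles are conformally equivalent to a round
annulus, and the equivalence is a smooth embedding of each closed piece (see \cite{Ner-book}, Sect.~VII.4,
\cite{HT1}, Sect.~3);

\sm
--- a smooth function on a smooth Jordan curve is the difference of the boundary values of its Cauchy
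integral, which is smooth up to the curve on both sides.

\sm
The case $tt'=0$ is a change of a parametrization, so let $t,t'>0$. We must solve the middle equation in
\eqref{eq:glue}; the other two then define $p''_\pm$. The first fact gives conformal embeddings $\alpha$,
$\beta$ of the underlying annuli. Extend them by $\theta\mapsto\sqrt{\alpha'}\,\theta$ and
$\theta\mapsto\pm\sqrt{\beta'}\,\theta$. The roots are periodic, because $\alpha'>0$ on the exit and
$\beta'>0$ on the entry. Choose the sign so that $\alpha\circ p_+$ and $\beta\circ p'_-$ have the same body.

Let $K_-$, $K_+$ be the images of $\alpha$, $\beta$, and let $K$ be their common boundary curve. As in Lemma
\ref{l:group},
$$
(\alpha\circ p_+)^*=(\beta\circ p'_-)^*\,e^Z,\qquad
\text{where $Z\in\cont(K)$ is even, $Z_\downarrow=0$.}
$$
Apply the second fact, in the coordinate $e^{iw}$, to the coefficients of $Z$ (antiperiodic ones are first
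multiplied by $e^{iw/2}$). We get $Z=Z_--Z_+$, where $Z_\pm\in\cont(K_\pm)$ are even and contain only the
monomials $\fra^I$ occurring in $Z$. Replace $\alpha^*$ by $\alpha^*e^{-Z_-}$ and $\beta^*$ by
$\beta^*e^{-Z_+}$. Then $e^Z$ is replaced by $e^{Z_+}e^Ze^{-Z_-}$, so the lowest degree of $Z$ in the
$\fra_j$ increases. No new $\fra_j$ appear, and after finitely many steps $Z=0$.

Let $\widetilde\alpha$, $\widetilde\beta$ be another solution. The maps $\widetilde\alpha\circ\alpha^{-1}$ on
$K_-$ and $\widetilde\beta\circ\beta^{-1}$ on $K_+$ agree on $K$. By Morera's theorem they form one contact
map, which identifies the two products. The same argument with two curves gives associativity.

\section{Operators in the space of smooth vectors}\label{s:operators}

\punct{Smooth vectors.}
Let $V$ be a unitary module. By \eqref{eq:LMM}, $L_0\ge0$. Put
$$
\Lambda=1+L_0,\qquad\|v\|_k=\|\Lambda^kv\|\quad(k\ge0).
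$$
The space $\cH_\infty$ of {\it smooth vectors} is the completion of $V$ with respect to all these norms. An
{\it operator} in $\cH_\infty[\A]:=\A\otimes\cH_\infty$ is a finite sum $T=\sum\fra^IT_I$, where the $T_I$ are
continuous operators in $\cH_\infty$. It is {\it even} if each $T_I$ has the parity of $\fra^I$. Even operators
commute with all constants.

\begin{lemma}\label{l:energy}
For $Y=\sum x_n\ell_n+\sum y_rm_r\in\cont$ the series $\rho(Y):=\sum x_nL_n+\sum y_rM_r$ converges on
$\cH_\infty$, and
\begin{equation}
\|\rho(Y)v\|_k\le|Y|_k\,\|v\|_{k+1},
\label{eq:energy}
\end{equation}
where $|\cdot|_k$ is a continuous seminorm on $\cont$.
\end{lemma}

{\sc Proof.} For $v\in V$ we have
\begin{equation*}
\|M_rv\|^2+\|M_{-r}v\|^2=2\la L_0v,v\ra+\tfrac c3(r^2-\tfrac14)\|v\|^2\le C^2(1+|r|)^2\|v\|_{1/2}^2.
\end{equation*}
The operator $M_r$ sends the eigenspace of $\Lambda$ with eigenvalue $\lambda\ge1$ to the eigenspace with
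eigenvalue $\lambda-r\le(1+|r|)\lambda$. The eigenspaces are orthogonal, so
$$
\|M_rv\|_k\le C(1+|r|)^{k+1}\|v\|_{k+1/2}.
$$
Now \eqref{eq:LMM} gives $\|L_nv\|_k\le C_k(1+|n|)^{k+2}\|v\|_{k+1}$. It remains to recall that $x_n$, $y_r$
decrease rapidly.\hfill$\square$

\sm
By continuity,
\begin{equation}
[\rho(X),\rho(Y)]=\rho([X,Y])+\omega(X,Y),\qquad[L_0,\rho(Y)]=\rho([\ell_0,Y]),
\label{eq:proj}
\end{equation}
where $\omega$ is a continuous scalar bilinear form. We extend $\rho$ to $\cont(S)$ by $\A$-linearity. Then
\eqref{eq:proj} holds with $\omega(X,Y)\in\A$.

\punct{Diffeomorphisms.}
Let $Q_s$, where $0\le s\le1$, be a smooth path in $\SDiff^\sim(S^1)$ with $Q_0(\phi)=\phi$. Any $Q$ is the end
of such a path, for instance of $Q_s=(1-s)\phi+sQ$. Put $g_s=g_{Q_s}$. Denoting $d/ds$ by a dot, we have
\begin{equation}
\dot g_s=X_s\,g_s,\qquad\text{where $X_s=L(\dot Q_s/Q_s')$.}
\label{eq:path}
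\end{equation}
For a real function $a=\sum a_ne^{in\phi}$ the operator $\rho(L(a))=-i\sum a_nL_n$ is skew-symmetric. This
applies to $\rho(X_s)$.

\begin{lemma}\label{l:flow}
For each $v\in\cH_\infty$ the problem
\begin{equation}
\dot y=\rho(X_s)\,y,\qquad y(0)=v,
\label{eq:ode}
\end{equation}
has a unique $C^1$-solution $y:[0,1]\to\cH_\infty$. The maps $U_s:v\mapsto y(s)$ are even continuous operators
in $\cH_\infty$ with continuous inverses.
\end{lemma}

{\sc Proof.} By skew-symmetry $\|y(s)\|$ is constant, and this gives uniqueness. For an integer $k\ge0$ we get
from \eqref{eq:proj}
$$
\Lambda^k\rho(X_s)=\sum_{j=0}^k\binom kj\,\rho\bigl((\ad\ell_0)^jX_s\bigr)\,\Lambda^{k-j}.
$$
We use skew-symmetry for the term $j=0$ and \eqref{eq:energy} for the other terms. This gives
\begin{equation}
\bigl|\mathrm{Re}\,\la\Lambda^k\rho(X_s)y,\Lambda^ky\ra\bigr|\le C_k\|y\|_k^2
\label{eq:gronwall}
\end{equation}
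uniformly in $s$. Let $\Pi_N$ be the projection onto the finite-dimensional subspace where $\Lambda\le N$. In
this subspace solve the equation $\dot y_N=\Pi_N\rho(X_s)y_N$ with $y_N(0)=\Pi_Nv$. Since $\Pi_N$ commutes with
$\Lambda$, inequality \eqref{eq:gronwall} implies
$$
\|y_N(s)\|_k\le e^{C_k}\|v\|_k.
$$
By \eqref{eq:energy}, the derivatives $\dot y_N$ are also uniformly bounded in every norm. The operator
$\Lambda^{-1}$ is compact. So, by the Arzel\`a--Ascoli theorem and the diagonal process, a subsequence of $y_N$
converges in every norm, uniformly in $s$. The limit satisfies
$y(s)=v+\int_0^s\rho(X_\sigma)y(\sigma)\,d\sigma$ and the same bounds.

Solving the equation backwards in time, we get $U_s^{-1}$. By uniqueness, $U_s$ is linear and commutes with the
parity operator.\hfill$\square$

\punct{Representations of the semigroup $\boldsymbol{\Gamma_\bullet(\A)}$.}
By Lemma \ref{l:group} and \eqref{eq:decomp}, the semigroup is generated by elements of the following three
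types. We assign an operator in $\cH_\infty[\A]$ to each of them:

\sm
(G1) to the end $g_1$ of a path \eqref{eq:path}, the operator $U_1$ of this path;

\sm
(G2) to $e^Z$, where $Z\in\cont(S)$ is even and $Z_\downarrow=0$, the finite sum $e^{\rho(Z)}$;

\sm
(G3) to $\cC_t$, the operator $e^{-tL_0}$.

\begin{theorem}\label{th:main}
{\rm a)} Let $V=L(h,c)$ be unitary. If two products of generators are equal in $\Gamma_\bullet(\A)$, then the
corresponding products of operators differ by an invertible factor from $\A_\0$. In other words,
{\rm(G1)--(G3)} define a projective representation of $\Gamma_\bullet(\A)$ in $\cH_\infty[\A]$.

\sm
{\rm b)} The same holds for every unitary module $V$ with $c>0$. In particular, it holds for the Fock modules
$F_{\mu,\nu}$ with arbitrary $\mu,\nu\in\R$.
\end{theorem}

{\sc Remark.} This is the assignment of \cite{Ner}, Conjecture 8.2. Indeed, for a monomial $\lambda$ of positive
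degree and $Y\in\cont$ of the same parity, (G2) sends $1+\lambda Y$ to $1+\lambda\rho(Y)$. For the flow of a real
vector field $a\,\partial_\phi$, (G1) gives the unitary operator $\exp\rho(L(a))$. So on $\SDiff^{(2)}(S^1)$ we
get the usual projective unitary representation integrating the Virasoro algebra, see \cite{GW}, \cite{TL}. The
operator (G3) is written in \cite{Ner} as $\exp\{tL_0\}$; for $L_0\ge0$ and $t\ge0$ the sign must be
minus.\hfill$\boxtimes$

\section{Ward identities. Proof of Theorem \ref{th:main}.a}\label{s:ward}

\punct{Operators implementing a superannulus.}
We say that an even operator $T$ {\it implements} $\cP$ if $T_\downarrow$ is injective and for each pair
$(Y_-,Y_+)\in\Delta(\cP)$ there is a constant $\chi\in\A$ such that
\begin{equation}
\rho(Y_-)\,T=T\,\bigl(\rho(Y_+)+\chi\bigr).
\label{eq:ward}
\end{equation}

\begin{lemma}\label{l:product}
If $T$ implements $\cP$ and $T'$ implements $\cP'$, then $TT'$ implements $\cP\cP'$.
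\end{lemma}

{\sc Proof.} The body $T_\downarrow T'_\downarrow$ is injective. With $Y$ from Lemma \ref{l:restrict}, we have
$$
\rho(Y_-)\,TT'=T\bigl(\rho(Y)+\chi\bigr)T'=TT'\bigl(\rho(Y_+)+\chi'+\chi\bigr).\eqno\square
$$

\begin{lemma}\label{l:generators}
The operators {\rm(G1)--(G3)} implement the corresponding generators.
\end{lemma}

{\sc Proof.} All these operators are even and have injective bodies.

\sm
(G1) By $\A$-linearity it suffices to consider $Y\in\cont$. Put $Y_s=g_sYg_s^{-1}$, so that
$\dot Y_s=[X_s,Y_s]$. For $v\in\cH_\infty$ put
$$
\chi(s)=-\int_0^s\omega(X_\sigma,Y_\sigma)\,d\sigma,\qquad y(s)=\bigl(\rho(Y_s)-\chi(s)\bigr)U_sv.
$$
By \eqref{eq:energy} we may differentiate this product. By \eqref{eq:proj},
$$
\dot y=[\rho(X_s),\rho(Y_s)]\,U_sv+\bigl(\rho(Y_s)-\chi(s)\bigr)\rho(X_s)U_sv=\rho(X_s)\,y.
$$
The uniqueness in Lemma \ref{l:flow} gives $y(1)=U_1\rho(Y)v$. This is \eqref{eq:ward} for the pair
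$(g_1Yg_1^{-1},Y)$.

\sm
(G2) We have $e^{\rho(Z)}\rho(Y)e^{-\rho(Z)}=e^{\ad\rho(Z)}\rho(Y)$, where all sums are finite. By
\eqref{eq:proj}, this differs by a constant from $\rho(e^{\ad Z}Y)=\rho(e^ZYe^{-Z})$.

\sm
(G3) Let $X\in\cont(C_t)$ and $c_-^*X=\sum x_n\ell_n+\sum y_rm_r$. By Cauchy's theorem,
$$
c_+^*X=\sum e^{-nt}x_n\ell_n+\sum e^{-rt}y_rm_r.
$$
On the other hand,
\begin{equation}
L_n\,e^{-tL_0}=e^{-nt}\,e^{-tL_0}L_n,\qquad M_r\,e^{-tL_0}=e^{-rt}\,e^{-tL_0}M_r.
\label{eq:modes}
\end{equation}
Both boundary values are smooth, so Lemma \ref{l:energy} allows us to sum these identities. We get
\eqref{eq:ward} with $\chi=0$.\hfill$\square$

\punct{Uniqueness.}

\begin{lemma}\label{l:schur}
Let $V=L(h,c)$. Any two operators implementing the same superannulus differ by an invertible factor from
$\A_\0$.
\end{lemma}

{\sc Proof.} 1) {\it The standard superannulus.} Let $T$ implement $\cC_t$. The fields $\ell_n$,
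$m_r\in\cont(C_t)$ give
$$
L_nT=T(e^{-nt}L_n+\chi_n),\qquad M_rT=T(e^{-rt}M_r+\chi_r).
$$
Separating parities, we can assume that the $\chi_n$ are even. Constants disappear from commutators. Therefore
$$
2L_0T=[L_1,L_{-1}]\,T=T\,[e^{-t}L_1+\chi_1,\;e^tL_{-1}+\chi_{-1}]=2TL_0,
$$
and then
$$
-rM_rT=[L_0,M_r]\,T=T\,[L_0,\;e^{-rt}M_r+\chi_r]=-re^{-rt}\,TM_r.
$$
Since $r\ne0$, we have
\begin{equation}
L_0T=TL_0,\qquad M_rT=e^{-rt}\,TM_r.
\label{eq:exact}
\end{equation}

Let $v$ be the highest vector. Each component $T_I$ commutes with $L_0$, and so preserves the line $\C v$. The
odd components annihilate this line. Hence $Tv=\kappa\,e^{-tL_0}v$ for some $\kappa\in\A_\0$. By
\eqref{eq:modes}, the operator $T-\kappa e^{-tL_0}$ also satisfies \eqref{eq:exact}. So its kernel contains $v$
and is invariant under all $M_r$. By \eqref{eq:LMM}, the kernel contains $V$. By continuity,
$$
T=\kappa\,e^{-tL_0}.
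$$
Finally, $\kappa_\downarrow\ne0$ because $T_\downarrow\ne0$.

\sm
2) {\it An arbitrary superannulus.} Write $\cP=g_-\cC_tg_+$. By Lemmas \ref{l:group}, \ref{l:product} and
\ref{l:generators}, the contactomorphisms $g_\pm$ are implemented by invertible operators $U_\pm$ of the form
$e^{\rho(Z)}U_1$. It is immediate from \eqref{eq:ward} that $U_\pm^{-1}$ implement $g_\pm^{-1}$. If $T$ implements
$\cP$, then $U_-^{-1}TU_+^{-1}$ implements $\cC_t$ by Lemma \ref{l:product}. By the first part,
$T=\kappa\,U_-e^{-tL_0}U_+$ with invertible $\kappa\in\A_\0$.\hfill$\square$

\punct{Proof of Theorem \ref{th:main}.a.}
Let two products of generators be equal to $\cP$. By Lemmas \ref{l:product} and \ref{l:generators}, both products
of operators implement $\cP$. By Lemma \ref{l:schur}, they differ by an invertible even
constant.\hfill$\square$

\section{Reducible modules. Proof of Theorem \ref{th:main}.b}\label{s:reducible}

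It remains to show that the factors arising in different irreducible summands of $V$ are equal.

\punct{Submodules and tensor products.}
Fix two words $W$, $W'$ in the generators that are equal in $\Gamma_\bullet(\A)$. Each letter (G1) is taken
together with its path. For a unitary module $V$ denote by $W_V$, $W'_V$ the corresponding products of operators.
By Theorem \ref{th:main}.a,
$$
W_V=\kappa(h,c)\,W'_V\qquad\text{for $V=L(h,c)$.}
$$
The factor is unique. Indeed, $(W'_V)_\downarrow\ne0$, so for a nonzero constant $\lambda$ the terms of lowest
degree in $\lambda W'_V$ do not vanish. The factor does not depend on the parity of the highest vector, since a
reversal of the parity changes neither the components $T_I$ of our operators nor their parities.

We need two properties of $W_V$ (and of $W'_V$):

\sm
--- if $V_1\subset V$ is a submodule, then the restriction of $W_V$ to $V_1$ is $W_{V_1}$;

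\sm
--- for a graded tensor product, $W_{V_1\otimes V_2}(x_1\otimes x_2)=W_{V_1}x_1\otimes W_{V_2}x_2$.

\sm
Here $V_1\otimes V_2$ is again a unitary module. The tensor product of smooth vectors is a continuous operation,
because $\Lambda\le\Lambda_1\otimes\Lambda_2$. It suffices to check the two properties for one letter. For (G3)
they are evident. For even $Z$ the operator $\rho(Z)$ preserves the smooth vectors of a submodule and acts in a
tensor product as $\rho(Z)\otimes1+1\otimes\rho(Z)$. This gives the case (G2). Together with the uniqueness of
solutions of \eqref{eq:ode}, it gives the case (G1).

Consequently, for unitary modules,
\begin{equation}
L(h'',c+c')\subset L(h,c)\otimes L(h',c')\quad\Longrightarrow\quad
\kappa(h'',c+c')=\kappa(h,c)\,\kappa(h',c').
\label{eq:mult}
\end{equation}

\punct{Comparison of the factors.}

\begin{lemma}\label{l:compare}
Let $L(h_1,c)$ and $L(h_2,c)$ be unitary, $c>0$, and $h_1-h_2\in\frac12\Z$. Then
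$\kappa(h_1,c)=\kappa(h_2,c)$.
\end{lemma}

{\sc Proof.} Let $V=L(h_j,c)$, and let $v$ be its unit highest vector. For $n\ge2$ and $r\ge3/2$,
$$
\|L_{-n}v\|^2=2nh_j+\tfrac c{12}(n^3-n)>0,\qquad\|M_{-r}v\|^2=2h_j+\tfrac c3(r^2-\tfrac14)>0.
$$
So all the numbers $h_j+k/2$ with integer $k\ge3$ are eigenvalues of $L_0$ in $V$. Hence the two modules have a
common eigenvalue $\lambda$.

Let $\frn$ be the span of $L_{-n}$, $M_{-r}$ with $n,r>0$, and let $\mathcal U(\frn)$ be its enveloping algebra.
The unitary module $N=L(1,2)$ is a Verma module (see Subsect.~\ref{ss:ns}). This means that it is freely generated
over $\mathcal U(\frn)$ by its highest vector $v'$. The map
$$
\mathcal U(\frn)\otimes V\to V\otimes N,\qquad u\otimes x\mapsto u\,(x\otimes v'),
$$
is bijective. Indeed, for homogeneous $u$ and $x$ the image is $\pm x\otimes uv'$ plus terms whose second factor
has a smaller eigenvalue of $L_0$. Thus $V\otimes v'$ is a complement to $\frn(V\otimes N)$.

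Therefore the eigenspace of $L_0$ in $V\otimes N$ with eigenvalue $\lambda+1$ contains a nonzero homogeneous vector
orthogonal to $\frn(V\otimes N)$. By unitarity, this vector is annihilated by $L_n$, $M_r$ with $n,r>0$, and it
generates $L(\lambda+1,c+2)$. By \eqref{eq:mult},
$$
\kappa(h_1,c)\,\kappa(1,2)=\kappa(\lambda+1,c+2)=\kappa(h_2,c)\,\kappa(1,2),
$$
and $\kappa(1,2)$ is invertible.\hfill$\square$

\punct{Proof of Theorem \ref{th:main}.b.}
We have $V=\bigoplus_jL(h_j,c)$, where all $h_j$ are congruent modulo $\frac12\Z$. By Lemma \ref{l:compare}, the
identity $W_V=\kappa W'_V$ holds on all summands with the same invertible $\kappa\in\A_\0$. Both sides are
continuous and $V$ is dense in $\cH_\infty$, so it holds on $\cH_\infty[\A]$.\hfill$\square$

\section{Final remarks}\label{s:final}

\punct{Explicit formulas.}
We obtain the operator of a superannulus as a product $U_-e^{-tL_0}U_+$. For Fock modules the construction of
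\cite{Ner} gives in addition its integral kernel, which is of Gauss--Berezin type. Our proof does not produce this
kernel. Nor do we compute the cocycle. Lemma \ref{l:compare} shows only that it is determined by $c$ and by $h$
modulo $\frac12\Z$.

\punct{Other modules.}
Unitarity enters the definition of $\cH_\infty$, both here and in \cite{Ner}, and the estimates of Section
\ref{s:operators}. We assert nothing about non-unitary highest weight modules. For the Ramond superalgebra the
lowest eigenspace of $L_0$ in an irreducible graded module can have dimension $1|1$, so Lemma \ref{l:schur} would
need a modification.

\end{document}
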